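\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\title{Weighted and Generalized $k$-Server in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized $k$-server problem every server moves in its own metric space, and the weighted $k$-server problem is a special case. The competitive ratio on arbitrary metrics was recently shown to be a tower of exponentials of height about $k$, even for randomized algorithms. We show that it drops to $\tilde\Theta(k)$ when the adversary's requests arrive in random order. We give an $O(k\log^3 k)$-competitive algorithm for all metric spaces and all weights, with no additive constant, and an $\Omega(k)$ lower bound.

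The upper bound combines two results. First, in random order some fixed configuration is within a factor $O(k\log k)$ of the offline optimum. Second, on every request sequence an online algorithm can pay a constant times the service cost of any fixed configuration, plus $O(k\log^3k)$ times its distance from the start. The second result rests on a dichotomy theorem for cheap configurations. The upper bounds extend to requests that offer $\ell$ points, with a logarithmic dependence on $\ell$.
\end{abstract}

\tableofcontents

\section{Introduction}

The $k$-server problem is now well understood. Its deterministic competitive ratio is $k$ \cite{MMS90,CKZ26}, and its randomized ratio is $\Theta(\log^2k)$ on the worst metrics \cite{BCR23,OAI26}. The picture changes completely once the servers stop being interchangeable.

\paragraph{Weighted and generalized $k$-server.}
In the weighted $k$-server problem \cite{FR94}, server $i$ pays $w_i$ per unit of distance. In the generalized $k$-server problem \cite{KT04}, server $i$ lives in its own metric space $M_i$. A request names one point in each space, and it is served when some server reaches its point. The weighted problem is the case where the $M_i$ are scaled copies of one space and each request names the same point in all copies.

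\paragraph{Previous Bounds.}
Bansal, Eli\'a\v{s} and Koumoutsos \cite{BEK17} proved that the deterministic ratio of weighted $k$-server on uniform metrics is doubly exponential in $k$. They asked how much randomization helps, and whether any function of $k$ can be achieved on general metrics.

Both questions have been answered. The randomized ratio on uniform metrics is $2^{\Theta(k)}$ \cite{AC21,BMC26,Hwa26}. On general metrics, following work on few servers \cite{SS06,Sit14,FZ26}, Bienkowski \cite{Bie26} and Celli et al.~\cite{Cel26} gave competitive algorithms for every $k$. Celli et al.\ also showed that the ratio is a tower of exponentials of height about $k$. Their lower bounds cover deterministic algorithms for the weighted problem and randomized algorithms for the generalized problem.

\paragraph{The role of the order.}
Worst-case analysis therefore gives no usable guarantee for more than a handful of servers. The hard instances, however, are carefully ordered. It is natural to ask whether the difficulty lies in the metrics and the requests, or only in their order. The \emph{random-order model} separates the two. The adversary chooses the metrics, the initial configuration and a multiset of requests, and the requests then arrive in uniformly random order. The algorithm knows nothing about the multiset, not even its size. To our knowledge, no bound better than the tower was known in this model on general metrics, even for i.i.d.\ requests from a known distribution.

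\subsection{Our Results}

We allow a request to be any nonempty set of at most $\ell$ points of the disjoint union of $M_1,\dots,M_k$. The weighted and generalized problems have $\ell=k$. Throughout, $\log$ is binary, and
\[
L=\log(2k\ell),\qquad \beta=2kL\log^2(2k).
\]

\paragraph{Upper Bounds.}
Our main result is that a random order brings the tower down to almost linear.

\begin{theorem}\label{thm:main}
There is a randomized online algorithm with $\E[\ALG]\le O(\beta)\cdot\E[\OPT]$ for all metric spaces and every multiset of requests presented in random order. In particular, weighted and generalized $k$-server are $O(k\log^3k)$-competitive in random order.
\end{theorem}

The bound does not depend on the weights, the number of points, the aspect ratio or the number of requests. By conditioning on the multiset, it also holds for i.i.d.\ requests from an unknown distribution.

Theorem~\ref{thm:main} follows at once from the next two theorems. Let $y$ be the initial configuration and $D$ the distance between configurations. For a configuration $x$, let $S(x)$ be the sum over all requests of the distance from the request to the nearest server of $x$. Note that $S(x)$ does not depend on the order.

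\begin{theorem}\label{thm:static}
For every multiset of requests there is a configuration $x$ with
\[
D(x,y)\le4\,\E[\OPT]\qquad\text{and}\qquad S(x)\le O(k\log(2\ell))\cdot\E[\OPT],
\]
where the expectation is over the random order.
\end{theorem}

\begin{theorem}\label{thm:online}
There is a randomized online algorithm such that, for every fixed request sequence and every configuration $x$,
\[
\E[\ALG]\le O(1)\cdot S(x)+O(\beta)\cdot D(x,y).
\]
\end{theorem}

Theorem~\ref{thm:online} makes no assumption on the order, and it is our main technical result.

\paragraph{Lower Bounds.}
Theorem~\ref{thm:main} is optimal up to a factor $O(\log^3(2k))$ for all $\ell\ge k$.

\begin{theorem}\label{thm:lb}
Let $\ell\ge k$. If a randomized algorithm satisfies $\E[\ALG]\le c\cdot\E[\OPT]$ in random order on all metrics, then $c=\Omega(k\log(1+\ell/k))$. For generalized $k$-server, $c=\Omega(k)$.
\end{theorem}

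This lower bound does not allow an additive constant. A polynomial dependence on $k$ remains even if we allow one and reveal the distribution of the requests.

\begin{theorem}\label{thm:iid}
There are instances of generalized $k$-server with i.i.d.\ requests from a known distribution on which every online algorithm has competitive ratio $\Omega((k/\log k)^{1/5})$, for any additive constant.
\end{theorem}

We do not improve the bounds for adversarial order. Our lower bounds do not cover the weighted problem, and our algorithm is not efficient.

\subsection{Related Work}

For the standard $k$-server problem with i.i.d.\ requests from a known distribution, Kumar, Levin, Naor and Panigrahi \cite{KLNP26} and Christou \cite{Chr26} showed that the ratio is $\Theta(\log k)$. They analyze the policy of Cogill and Lall \cite{CL06}, which serves all requests by round trips from a fixed configuration. Theorem~\ref{thm:static} is a counterpart of their result for the generalized problem, with a different proof. Theorem~\ref{thm:iid} shows that their logarithmic bound does not carry over.

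The case $k=1$ of our problem is chasing sets of $\ell$ points. Its randomized ratio in adversarial order is $\Theta(\ell^2)$ \cite{BCR22,BCR23}. By Theorems~\ref{thm:main} and~\ref{thm:lb}, it is $\Theta(\log\ell)$ in random order.

The idea of bounding the number of sensible server positions by an offline dichotomy comes from \cite{BEK17}. Our proof of such a dichotomy finds the servers one at a time in dense balls, as is done in clustering \cite{KSS10,JTMF20}. We also use density nets \cite{CDG06}, sample compression \cite{LW86}, and the method of Blum and Burch \cite{BB00} for combining online algorithms.

\subsection{Notation and Preliminaries}

\paragraph{Problem definition.}
Let $M$ be the disjoint union of the spaces $M_i$, with $d(p,q)=\infty$ for points of different spaces. Balls $B(p,r)$ are closed. For finite sets of points, $d(Z,R)$ is the least distance between a point of $Z$ and a point of $R$, and $d(\emptyset,R)=\infty$. A configuration $x$ consists of one point $x_i$ of each $M_i$, and we also view it as a set. Thus
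\[
D(x,x')=\sum_i d(x_i,x'_i),\qquad S(x)=\sum_{t=1}^n d(x,R_t),
\]
where $R_1,\dots,R_n$ are the requests. Copies of a request count as different requests.

\paragraph{Strategies.}
A \emph{strategy} keeps a configuration called its \emph{home}. On seeing $R_t$, it moves the home from $v^{t-1}$ to some $v^t$ and pays $D(v^{t-1},v^t)+d(v^t,R_t)$. An online algorithm can follow the home and serve each request by a round trip, at most doubling the cost. So it suffices to design a randomized strategy. We write $\cost(\cdot)$ for the expected cost of a strategy. This quantity is determined by the requests seen so far.

\paragraph{Two standard tools.}
Given nonnegative weights $w$ on finitely many requests, let $|w|$ be their total. For $B\subseteq M$, let $w(B)$ be the total weight of the requests that intersect $B$. The following lemmas are proved in Appendix~\ref{app:omitted}.

\begin{lemma}\label{lem:net}
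For every $\tau>0$ there is a set $E$ of at most $\ell|w|/\tau$ points such that $w(B(p,r))\ge\tau$ implies $d(p,E)\le3r$. We call $E$ a \emph{$\tau$-net} for $w$.
\end{lemma}

\begin{lemma}\label{lem:hedge}
Consider countably many strategies with a common initial home, whose homes all lie in a set of diameter at most $\Delta$. Let $\pi$ be a probability distribution on them, and let $\varepsilon>0$. There is a strategy with homes in the same set whose cost is, at all times and for every strategy $e$, at most
\[
(1+\varepsilon)\Big(\cost(e)+\frac{\Delta}{\varepsilon}\ln\frac1{\pi(e)}\Big).
\]
\end{lemma}

\section{Overview}

\paragraph{Static solutions.}
Suppose the offline solution moves at average speed $v$. From a typical time, it travels $O(vh)$ in the next $h$ steps, for all $h$ simultaneously. So the first request that a server serves after this time predicts all its later requests, with error $O(vh)$ at lag $h$. In a random order, $k$ points that predict this well must be close to the whole multiset on average. This gives Theorem~\ref{thm:static} (Section~\ref{sec:static}). Since the tolerance grows with the lag, one union bound handles all distance scales.

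\paragraph{Lower bound.}
It is not enough to know that a good configuration exists. Requests with very different multiplicities are first seen in an order that the adversary controls. In Section~\ref{sec:lb} we use this to eliminate candidate configurations, half of them at a time.

\paragraph{The Combinatorial Problem.}
To find a good configuration online, we would like to run Lemma~\ref{lem:hedge} on a short list of candidates. In Section~\ref{sec:dich} we show that each server of a cheap configuration is either almost useless, or lies near a small pool of points. Only $2^{O(kL)}$ pools are needed, and a single pool works for all $k$ servers.

However, the useful servers change over time, and the requests may locate them ever more precisely. We therefore replace $x$ by a \emph{trajectory} that moves towards $x$ only as the requests require. It has small total length and few long steps. At each time and each scale, it is close to an entry of a short list that can be computed online.

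\paragraph{Upper Bound.}
In Section~\ref{sec:ub} we follow this unknown trajectory by a recursion over scales. A piece of length $\rho$ splits into two pieces of length at most $\rho/2$, and guessing their starting points costs $\tilde O(k)\rho$. Each of the top $O(\log k)$ scales contributes $\tilde O(k)\,D(x,y)$. Below them the contributions decay geometrically, because the trajectory has few long steps. This is why the aspect ratio does not appear.

\section{Static Solutions}\label{sec:static}

In this section we prove Theorem~\ref{thm:static}. Let $H$ be the multiset of the $n$ requests, and let $\mu=\E[\OPT]$. If $\mu=0$, we take $x=y$. Otherwise, set $v=8\mu/n$ and $m=\lceil n/2\rceil$. For each order, fix an optimal solution $X^0=y,X^1,\dots,X^n$, where $X^t$ contains a point of $R_t$.

\paragraph{Slow times.}
Call a time $t\in\{0,\dots,\lfloor n/2\rfloor\}$ \emph{slow} if $D(X^t,X^{t+h})\le vh$ for all $1\le h\le m$.

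\begin{observation}\label{obs:slow}
Some fixed time $t$ is slow with probability at least $3/4$.
\end{observation}
\begin{proof}
Take the first time $t$ that is not slow and a lag $h$ that shows this. Discard the $h$ times $t,\dots,t+h-1$, and repeat from time $t+h$. The solution travels more than $vh$ between $t$ and $t+h$, so at most $\OPT/v$ times are discarded in total. Hence the expected number of times that are not slow is at most $n/8$, out of more than $n/2$ times.
\end{proof}

\paragraph{Anchors.}
Fix this $t$. Number the points of each request $1,\dots,\ell$, with repetitions if necessary. For $s\in[\ell]^k$, define the following process. Start with $Z=\emptyset$. Step $h=1,\dots,m$ is a \emph{miss} if $d(Z,R_{t+h})>2vh$. At the $j$th miss, for $j\le k$, add point number $s_j$ of $R_{t+h}$ to $Z$. At the $(k+1)$st miss the process \emph{fails} and stops. Let $p_h$ be the fraction of the requests $R\in H$ with $d(Z,R)>2vh$, for the set $Z$ just before step $h$.

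\begin{lemma}\label{lem:anchors}
Let $\lambda=2\ln(4(2\ell)^k)$. With probability at least $3/4$, every process that does not fail has $\sum_hp_h\le\lambda$.
\end{lemma}
\begin{proof}
Fix $s$ and condition on the first $h-1$ steps. Each request seen in these steps is within distance $2vh$ of $Z$. So the requests counted by $p_h$ are all unseen, and step $h$ is a miss with probability at least $p_h$. As $1-p_h/2\le e^{-p_h/2}$, the quantity
\[
2^{-(\text{number of misses so far})}\cdot\exp\Big(\tfrac12\sum_{h'\le h}p_{h'}\Big)
\]
is a supermartingale. Therefore the probability of at most $k$ misses together with $\sum_hp_h>\lambda$ is at most $2^ke^{-\lambda/2}$. A union bound over the $\ell^k$ choices of $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
By Markov's inequality, $\OPT\le4\mu$ with probability at least $3/4$. So there is an order for which $\OPT\le4\mu$, time $t$ is slow, and the event of Lemma~\ref{lem:anchors} holds.

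For this order, consider the process that adds at each miss a point where the optimal solution serves the request. If server $i$ supplies a point at step $h$, that point is within $vh$ of $X^t_i$. It is then within $2vh'$ of $X^{t+h'}_i$ for all $h'>h$. So each server supplies at most one point, and the process does not fail. Let $Z$ be its final set. Let $x_i$ be the point supplied by server $i$, or $y_i$ if there is none.

Each $x_i$ lies on the path of offline server $i$. Hence $D(x,y)\le\OPT\le4\mu$, and $d(x,R)\le\OPT\le2vm$ for every $R\in H$. Also $d(x,R)\le d(Z,R)$. Together these give
\[
d(x,R)\le2v\big(1+|\{h\in[m]: d(Z,R)>2vh\}|\big).
\]
Since $Z$ only grows, summing over $H$ yields $S(x)\le2vn(1+\sum_hp_h)\le16(1+\lambda)\mu$.
\end{proof}

\section{Online Lower Bound}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. Let $q=\lfloor\ell/k\rfloor+1$, and let each $M_i$ consist of $q$ points at unit distances. For a configuration $z$, the request $M\setminus z$ has $k(q-1)\le\ell$ points, and $z$ is the only configuration that does not serve it. For $\ell=k$ it is a request of the generalized $k$-server problem.

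\paragraph{The requests.}
By the Gilbert--Varshamov bound there is a set $V_0$ of $2^m$ configurations at pairwise distances at least $k/4$, where $m\ge1$ and $m=\Omega(k\log q)$. For $j=1,\dots,m$, let $V_j$ be a uniformly random half of $V_{j-1}$. Batch $0$ consists of the requests $M\setminus z$ with $z\notin V_0$. Batch $j\ge1$ consists of those with $z\in V_{j-1}\setminus V_j$. Each request of batch $j$ has $Q^{m-j+1}$ copies, where $Q$ is large. The configuration in $V_m$ serves all requests, so $\OPT\le k$.

To generate the order, give each copy an independent uniform arrival time in $[0,1]$. The batch sizes are fixed, so these times can be drawn independently of the sets $V_j$. For $0\le j\le m$, let \emph{window} $j$ be the interval $[Q^{j-m-1/2},2Q^{j-m-1/2}]$, cut into $mk$ equal parts. As $Q\to\infty$, the following hold for all $j$ with probability tending to one:
\begin{enumerate}[(i)]
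\item each part of window $j$ contains every request of batches $0,\dots,j$;
\item no request of a later batch arrives before window $j$ ends.
\end{enumerate}
Choose $Q$ so that this probability is at least $1/2$, and fix arrival times that satisfy (i) and (ii).

\paragraph{Calculation of the lower bound.}
Let $u_j$ be the last configuration of $V_j$ that the algorithm occupies in window $j$. If there is none, then by (i) the algorithm moves in every part of the window and pays at least $mk$.

By (ii), given everything seen until the end of window $j<m$, the set $V_{j+1}$ is a uniformly random half of $V_j$. Let $N$ be the number of $j<m$ for which $u_j$ is undefined or lies outside $V_{j+1}$. Then $\E[N]\ge m/2$. If all $u_j$ are defined, each such $j$ has $D(u_j,u_{j+1})\ge k/4$. In either case the algorithm pays at least $Nk/4$.

Altogether $\E[\ALG]\ge mk/16$, and the same holds for some fixed choice of the sets $V_j$. The ratio is thus at least $m/16$. \qed

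\section{Dichotomy Theorem for Cheap Configurations}\label{sec:dich}

\subsection{A fixed set of requests}

Fix finitely many requests. For a set of points $Z$ and $b>0$, define the truncated cost
\[
F_b(Z)=\sum_R\min\{b,d(Z,R)\}.
\]

\begin{theorem}[Dichotomy theorem]\label{thm:dich}
Let $0<\eta\le\sigma/k$. There is a family of at most $(3k\ell)^k$ \emph{pools}, each a set of at most $48k\ell\sigma/\eta$ points, with the following property. Whenever $|Z|\le k$ and $F_b(Z)\le\sigma$, there is a pool $E$ such that
\begin{enumerate}[(i)]
\item for each $p\in Z$, either $F_b(Z\setminus\{p\})\le F_b(Z)+\eta$, or $d(p,E)\le3b$;
\item $E$ contains all points of every request $R$ with $\min\{b,d(Z,R)\}\ge\eta$.
\end{enumerate}
\end{theorem}

The key step is the following lemma.

\begin{lemma}\label{lem:weights}
There is a family of at most $(3k\ell)^k$ weight functions $w$, each with $|w|\le24k\sigma$, with the following property. Whenever $|Z|\le k$ and $F_b(Z)\le\sigma$, there are $w$ in the family and $Z'\subseteq Z$ such that $\min\{b,d(Z',R)\}\le w(R)$ for all $R$, and $w(B(p,b))\ge\sigma/k$ for all $p\in Z'$.
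\end{lemma}

We first derive the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
The pool of $w$ consists of an $\eta$-net for $w$ and all points of the requests of weight at least $\eta$. It has at most $2\ell|w|/\eta$ points. Given $Z$ and $b$, take $w$ and $Z'$ from Lemma~\ref{lem:weights}. Property (ii) holds because $Z'\subseteq Z$.

For (i), if $w(B(p,b))\ge\eta$, the net has a point within $3b$ of $p$. Otherwise $p\notin Z'$. Deleting $p$ then affects only requests that intersect $B(p,b)$, and the new truncated cost of each is at most its weight. So $F_b$ increases by less than $\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
We build a tree of depth at most $k$. Each node carries a function $g$ from the requests to $[0,\infty]$, and the root has $g\equiv\infty$. If $|g|\le2\sigma$, the node is a leaf and we set $r=\infty$. Otherwise we choose $r$, by continuity, so that $|\min\{g,r\}|=2\sigma$. In both cases let $h=\min\{g,r\}$.

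A node of depth less than $k$ with $r<\infty$ has one child for each point $e$ of a $(\sigma/k)$-net for $h$. This child carries the function
\[
g_e(R)=\min\{g(R),\,(d(e,R)-3r)_+\}.
\]
There are at most $2k\ell$ children per node, and hence at most $(3k\ell)^k$ nodes. The weight function of a node is $w=6h+w^-$, where $w^-$ is the weight function of its parent, or $0$ at the root. Thus $|w|\le12(k+1)\sigma\le24k\sigma$.

Given $Z$ and $b$, we walk down from the root. We maintain a set $Z'\subseteq Z$, whose size equals the depth, such that
\begin{equation}\label{eq:inv}
g(R)\le d(Z',R)\le g(R)+w^-(R)\qquad\text{for all }R.
\end{equation}
If $b\le r$, we stop. Then $\min\{b,d(Z',R)\}\le h(R)+w^-(R)\le w(R)$, as required.

Suppose that $b>r$. A request with $d(Z\setminus Z',R)>r$ has $\min\{b,d(Z,R)\}\ge h(R)$ by \eqref{eq:inv}. So such requests have total $h$-weight at most $\sigma$. As $|h|=2\sigma$, some $p\in Z\setminus Z'$ has $h(B(p,r))\ge\sigma/k$. In particular the depth is less than $k$, and there is a net point $e$ with $d(e,p)\le3r$. We add $p$ to $Z'$ and go to the child for $e$. We have
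\[
(d(e,R)-3r)_+\le d(p,R)\le(d(e,R)-3r)_++6r .
\]
Therefore
\[
g_e\le d(Z'\cup\{p\},\cdot)\le w^-+g_e+\min\{g,6r\}\le g_e+w,
\]
which is \eqref{eq:inv} for the child. Finally, $r<b$ and weights only increase along the walk. So $B(p,b)$ has weight at least $\sigma/k$ at the node where we stop.
\end{proof}

\subsection{Trajectories and lists}

Fix $a>0$, and set $\sigma=\beta a$ and $\rho_h=16a\cdot2^{-h}$ for $h\ge0$. Call a request sequence \emph{$a$-cheap} if some configuration $x$ has $D(x,y)\le a$ and $S(x)\le\sigma/2$. Since $\beta\ge2$, this gives $S(x)+a\le\sigma$.

\begin{lemma}\label{lem:traj}
There are lists of configurations $\cL(t,h)$, determined by $y$, $a$, $h$ and $R_1,\dots,R_t$, and numbers $N_h$ with
\[
|\cL(t,h)|\le N_h,\qquad \ln N_h=O\big((1+h/\log(2k))\,kL\big),
\]
such that every $a$-cheap sequence has a trajectory $z^0=y,z^1,\dots,z^n$ with the following properties. Here $\delta_t=D(z^{t-1},z^t)$.
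\begin{enumerate}[(i)]
\item $\sum_td(z^t,R_t)\le5\sigma$.
\item $\sum_t\delta_t\le16a$ and $\sum_t\sqrt{\delta_t}=O(k\sqrt a)$.
\item For all $t\ge1$ and $h\ge0$, some entry of $\cL(t,h)$ is within distance $\rho_h$ of $z^t$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma. For $m\ge0$, let
\[
b_m=\frac{a}{(16k^2)^m},\qquad\eta_m=\frac{b_m}{2k}.
\]

\paragraph{The lists.}
Given $h$, let $m\ge1$ be least with $5kb_m\le\rho_h$. Then $m=O(1+h/\log(2k))$. Apply Theorem~\ref{thm:dich} to $R_1,\dots,R_t$ with $\sigma$ and $\eta_m$. The list $\cL(t,h)$ consists of all configurations contained in the union of $y$ and at most $m+1$ pools. Its size is at most
\[
N_h=(3k\ell)^{k(m+1)}\big\lceil k+48(m+1)k\ell\sigma/\eta_m\big\rceil^k=2^{O(mkL)}.
\]

\paragraph{Active servers.}
Let $x$ show that the sequence is $a$-cheap. Write $F^m_t$ for the cost of $R_1,\dots,R_t$ truncated at $b_m$. We define sets $x=Z^0_t\supseteq Z^1_t\supseteq\cdots$ and partitions of $[n]$ into intervals, called the \emph{$m$-blocks}, on which $Z^m_t$ is constant. The only $0$-block is $[n]$.

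For $m\ge1$, take an $(m-1)$-block and let $Z$ be the value of $Z^{m-1}_t$ on it. Go through the times $t$ of the block \emph{backwards}. At time $t$, as long as some point can be deleted from $Z$ while raising $F^m_t(Z)$ by at most $\eta_m$, delete it. Let $Z^m_t$ be the resulting set, and continue with this set at time $t-1$.

Within the block, $Z^m_t$ grows with $t$. The at most $k+1$ maximal intervals on which it is constant are $m$-blocks. So there are at most $(k+1)^m$ $m$-blocks in total.

A deletion that raises $F^m_{t'}$ by at most $\eta_m$ raises $F^m_t$ by at most $\eta_m$ for every $t\le t'$. There are at most $k$ deletions in a block, so
\begin{equation}\label{eq:excess}
F^m_t(Z^m_t)\le F^m_t(Z^{m-1}_t)+b_m/2 .
\end{equation}
As $F^m_t\le F^{m-1}_t$, induction on $m$ gives
\begin{equation}\label{eq:budget}
F^m_t(Z^{m-1}_t)\le F^m_t(Z^m_t)\le S(x)+a\le\sigma .
\end{equation}

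For $s\le t$ and $m\ge1$, call $R_s$ \emph{$(t,m)$-far} if $d(Z^{m-1}_t,R_s)\ge b_m/2$, and \emph{$(t,m)$-near} otherwise. By \eqref{eq:excess}, a near request has $d(Z^m_t,R_s)<b_m$, so the truncation does not affect it. Hence
\begin{equation}\label{eq:near}
\sum_{R_s\ (t,m)\text{-near}}\big(d(Z^m_t,R_s)-d(Z^{m-1}_t,R_s)\big)\le b_m/2 .
\end{equation}

\paragraph{The trajectory.}
The \emph{level} of server $i$ at time $t\ge1$ is the least $m$ with $x_i\notin Z^m_t$. If there is no such $m$, the level is $\infty$ and we set $z^t_i=x_i$. If the level is $m<\infty$, the \emph{candidates} are $y_i$ and the points in $M_i$ of the $(t,m)$-far requests. Let $z^t_i$ be the candidate $p$ that minimizes $\lfloor\log d(p,x_i)\rfloor$, where $\log0=-\infty$. Ties go to the earliest candidate, with $y_i$ first.

\begin{observation}\label{obs:close}
Always $d(z^t_i,x_i)\le d(y_i,x_i)$. If the level is $m\ge2$, then also $d(z^t_i,x_i)\le2b_{m-1}$.
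\end{observation}
\begin{proof}
The first claim follows from the rule for ties. For the second, deleting $x_i$ from $Z^{m-1}_t$ would raise $F^{m-1}_t$ by more than $\eta_{m-1}$. The remaining set contains $Z^m_t$. So by \eqref{eq:near}, the $(t,m)$-near requests account for at most $b_m/2<\eta_{m-1}$ of this increase. Hence some $(t,m)$-far request is affected, and it has a point within $b_{m-1}$ of $x_i$. The chosen candidate is at most twice as far from $x_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:traj}]
\emph{Service cost.}
If $R_t$ is $(t,m)$-near for all $m$, then it contains a point of $\bigcap_mZ^m_t$, and $d(z^t,R_t)=0$. In this case set $c_t=0$.

Otherwise, let $m$ be least such that $R_t$ is $(t,m)$-far. Let $c_t=d(Z^{m-1}_t,R_t)\ge b_m/2$ be attained by $x_i$. If server $i$ has level $m$, the relevant point of $R_t$ is a candidate, so $d(z^t_i,x_i)\le2c_t$. If its level is higher, then $d(z^t_i,x_i)\le2b_m\le4c_t$ by Observation~\ref{obs:close}. In all cases $d(z^t,R_t)\le5c_t$.

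Now $c_t$ is at most $d(x,R_t)$ plus the differences $d(Z^j_t,R_t)-d(Z^{j-1}_t,R_t)$ over those $j$ for which $R_t$ is $(t,j)$-near. For fixed $j$, these differences add up to at most $b_j/2$ over a $j$-block, by \eqref{eq:near} at its last time. Thus
\[
\sum_tc_t\le S(x)+\sum_{j\ge1}(k+1)^jb_j/2\le S(x)+a\le\sigma .
\]

\emph{Movement.}
Consider a move of server $i$ between times $t-1$ and $t$. Let $m$ be the smaller of its two levels, where the level at time $0$ counts as $1$. Assign the move to the $(m-1)$-block that contains $t$. Both ends of the move are within $\Delta$ of $x_i$, where $\Delta=d(y_i,x_i)$ if $m=1$, and $\Delta=2b_{m-1}$ otherwise.

Fix $i$, $m$ and an $(m-1)$-block. At most one assigned move occurs at the first time of the block, and at most one occurs when $x_i$ enters $Z^m_t$. These have length at most $2\Delta$ each. In every other assigned move the level is $m$ at both times, and the set of candidates has only grown. So $\lfloor\log d(z_i^t,x_i)\rfloor$ strictly decreases. If it decreases from the value $j$, then $2^j\le\Delta$ and the move has length at most $4\cdot2^j$. Hence the assigned moves have total length at most $12\Delta$, and the square roots of their lengths add up to $O(\sqrt\Delta)$.

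Summing over servers and blocks, and using $k+1\le2k$, we obtain
\begin{align*}
\sum_t\delta_t&\le12D(x,y)+\sum_{j\ge1}24k(2k)^jb_j\le16a,\\
\sum_t\sqrt{\delta_t}&\le O(k)\sum_{j\ge0}(2k)^j\sqrt{b_j}=O(k\sqrt a).
\end{align*}

\emph{Lists.}
Let $m$ be as in the definition of $\cL(t,h)$. By \eqref{eq:budget}, Theorem~\ref{thm:dich} gives a pool for $(Z^{j-1}_t,b_j)$ for each $j=1,\dots,m$, and a pool for $(Z^m_t,b_m)$.

Suppose server $i$ has level $j\le m$. Then $z^t_i$ is $y_i$ or a point of a $(t,j)$-far request. Since $b_j/2\ge\eta_m$, such a point lies in the $j$th pool by Theorem~\ref{thm:dich}(ii).

Suppose its level exceeds $m$. Then $x_i\in Z^m_t$, and deleting $x_i$ would raise $F^m_t$ by more than $\eta_m$. By Theorem~\ref{thm:dich}(i), the last pool has a point within $3b_m$ of $x_i$. By Observation~\ref{obs:close}, this point is within $5b_m$ of $z^t_i$. So $\cL(t,h)$ has an entry within $5kb_m\le\rho_h$ of $z^t$.
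\end{proof}

\section{Upper Bound}\label{sec:ub}

We now prove Theorem~\ref{thm:online}. The main lemma handles a known value of $a$.

\begin{lemma}\label{lem:main}
There is an absolute constant $C$ such that for every $a>0$ some strategy starts at $y$, keeps its home within $96a$ of $y$, and has cost at most $C\beta a$ on every $a$-cheap sequence.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Stay at $y$ until the first request $R$ with $d(y,R)>0$, and set $a=d(y,R)/\beta$. Run the strategy of Lemma~\ref{lem:main} until a request would raise its cost above $C\beta a$. Then return to $y$, double $a$, and start afresh with that request.

Let $a^*=\max\{D(x,y),2S(x)/\beta\}$. If $a\ge a^*$, every segment of the input is $a$-cheap, so this run never ends. The first value of $a$ is at most $(D(x,y)+S(x))/\beta\le a^*$. Hence $a$ stays below $2a^*$. The total cost is a geometric sum bounded by $O(\beta a^*)=O(S(x)+\beta D(x,y))$.
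\end{proof}

It remains to prove Lemma~\ref{lem:main}. We use the lists of Lemma~\ref{lem:traj} and the parameters
\[
\omega_h=\min\{1,k2^{-h/2}\},\qquad\varepsilon_h=\frac{\sqrt{\omega_h}}{\log(2k)},\qquad K_h=\Big(1+\frac h{\log(2k)}\Big)kL .
\]
The sequence $\omega_h$ decays geometrically for $h\ge2\log k$. Therefore
\begin{equation}\label{eq:sums}
\sum_h\varepsilon_h=O(1),\qquad\sum_h\frac{\omega_hK_h}{\varepsilon_h}=O(\beta).
\end{equation}

\paragraph{Definition of strategies.}
We define strategies $A_h(v)$ that can be started at any time with home $v$. Write $\rho=\rho_h$. The strategy $A_h(v)$ serves its first request $R_s$ from $v$. On the later requests it combines the following \emph{experts}, indexed by $(i,j,i')$ with $i,i'\in[N_{h+1}]$ and $j\ge0$.
\begin{quote}
Move to the $i$th entry $u$ of $\cL(s,h+1)$, and run $A_{h+1}(u)$ on $R_{s+1},R_{s+2},\dots$. Let $R_t$ be the first request that would raise the cost of this run above $j\rho$. At that request, abandon the run and move to the $i'$th entry $u'$ of $\cL(t,h+1)$. Serve $R_t$ from $u'$, and run $A_{h+1}(u')$ from then on.
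\end{quote}
An entry that does not exist, or is farther than $3\rho$ from $v$, is replaced by $v$. The experts are combined by Lemma~\ref{lem:hedge} with
\[
\varepsilon=\varepsilon_h,\qquad\Delta=12\rho,\qquad\pi(i,j,i')=\frac1{N_{h+1}^2(j+1)(j+2)} .
\]

The behavior of $A_h$ on $t$ requests involves $A_{h+1}$ on at most $t-1$ requests. So the definition is sound, by induction on $t$. By the same induction, the home of $A_h(v)$ stays within $3\rho_h+6\rho_{h+1}=6\rho_h$ of $v$, which justifies the value of $\Delta$. The strategy of Lemma~\ref{lem:main} is $A_0(y)$.

\paragraph{Good calls.}
Fix an $a$-cheap sequence and its trajectory. A \emph{good call of depth $h$} is a run of some $A_h(v)$ on the requests of a nonempty interval $I=(t_0,t_1]$ such that
\[
D(v,z^{t_0})\le\rho_h\qquad\text{and}\qquad\sum_{t\in I}\delta_t\le\rho_h .
\]
By Lemma~\ref{lem:traj}(ii), the run of $A_0(y)$ on the whole sequence is a good call.

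\begin{lemma}\label{lem:step}
Every good call of depth $h$ on an interval $I$ has at most two \emph{children}, which are good calls of depth $h+1$ on disjoint proper subintervals of $I$, such that its cost is at most
\[
(1+\varepsilon_h)^2\Big(\sum_{\textnormal{children}}\cost+\sum_{t\in I'}d(z^t,R_t)+O\Big(\frac{\rho_hK_h}{\varepsilon_h}\Big)\Big).
\]
Here $I'$ is the part of $I$ that the children do not cover. There are two children only if $\sum_{t\in I}\delta_t>\rho_h/2$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_h$, $\varepsilon=\varepsilon_h$ and $s=t_0+1$. Every $z^t$ with $t\in I$ is within $2\rho$ of $v$. So the first request costs at most $d(z^s,R_s)+2\rho$. Moreover, a list entry within $\rho/2$ of such a $z^t$ is not replaced by $v$.

By Lemma~\ref{lem:traj}(iii), we can choose $i$ with $D(u,z^s)\le\rho/2$. Let $t^*\le t_1$ be the largest time with $\sum_{s<t\le t^*}\delta_t\le\rho/2$. The first child is the run of $A_{h+1}(u)$ on $(s,t^*]$. (A child with an empty interval is omitted and has cost zero.) Let $\Lambda$ be its cost, and choose $j=\lceil\Lambda/\rho\rceil$.

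The expert pays at most $j\rho\le\Lambda+\rho$ during its first run. If it abandons this run at a time $t\le t_1$, then $t>t^*$. By the choice of $t^*$, the trajectory has length less than $\rho/2$ on $(t,t_1]$. In this case choose $i'$ with $D(u',z^t)\le\rho/2$. The second child is the run of $A_{h+1}(u')$ on $(t,t_1]$.

The moves to $u$ and $u'$ cost $O(\rho)$, and serving $R_t$ costs at most $d(z^t,R_t)+\rho/2$. So the first request and the expert together cost at most
\[
\sum_{\text{children}}\cost+\sum_{t\in I'}d(z^t,R_t)+O(\rho).
\]
It remains to bound the additive term of Lemma~\ref{lem:hedge}. We use $\ln(j+2)\le\theta(j+2)+\ln(1/\theta)$ with $\theta=\varepsilon^2/24$, and note that $\ln(1/\theta)=O(K_h)$. This gives
\[
\frac{12\rho}\varepsilon\ln\frac1{\pi(i,j,i')}
\le\frac{24\rho}\varepsilon\big(\ln N_{h+1}+\ln(j+2)\big)
\le\varepsilon\Lambda+O\Big(\frac{\rho K_h}\varepsilon\Big).
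\]
The term $\varepsilon\Lambda$ accounts for the second factor $1+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Apply Lemma~\ref{lem:step} repeatedly, starting from $A_0(y)$. The intervals shrink, so we obtain a finite tree of good calls. Calls of the same depth have disjoint intervals.

There are at most $2^h$ calls of depth $h$. For a second bound, note that a call of depth $h$ with two children has $\sum_{t\in I}\sqrt{\delta_t}>\sqrt{\rho_h/2}$. By Lemma~\ref{lem:traj}(ii), there are $O(k2^{h/2})$ such calls. Summing over the smaller depths, there are $O(k2^{h/2})$ calls of depth $h$ in all. So their number is $O(2^h\omega_h)$.

Each time $t$ lies in the set $I'$ of exactly one call. By Lemma~\ref{lem:traj}(i) and \eqref{eq:sums},
\[
\cost(A_0(y))\le\prod_h(1+\varepsilon_h)^2\cdot\Big(5\sigma+\sum_hO\Big(\frac{2^h\omega_h\rho_hK_h}{\varepsilon_h}\Big)\Big)=O(\beta a).\qedhere
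\]
\end{proof}

\section{Concluding Remarks}

Three gaps remain. For generalized $k$-server in random order, our bounds differ by a factor $O(\log^3k)$. With an additive constant, we only know that the exponent of $k$ lies between $1/5$ and $1$. For weighted $k$-server, the best lower bound we know in this model is the $\Omega(\log k)$ of paging, and a polylogarithmic ratio may be possible.

Our algorithm keeps the whole history and simulates a very large number of strategies. It would be interesting to find a simple or efficient algorithm with a polynomial ratio. It is also open how much randomness in the order is needed to avoid the tower.

\appendix

\section{Lower Bound for Known Distributions}

We prove Theorem~\ref{thm:iid}. The idea is that a server moving at unit speed in $\ell_\infty$ can prepare for requests at many scales at once, if it knows the future.

\paragraph{The servers.}
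Let $q\ge2$ be a power of two, and set $J=q^2$, $T_j=q^j$ and $m=q^3\log q$. There are three kinds of servers.
\begin{itemize}
\item For $0\le b<J\log q$, a \emph{clock bit} moves in $\{0,1\}$ with distance $q2^b$. The clock bits spell a number $c$ modulo $T_J$.
\item For $g\in[m]$, a \emph{runner} moves in $\{0,\dots,T_J\}^J$ with the $\ell_\infty$ metric.
\item For $g\in[m]$ and $j\in[J]$, a \emph{flag} $(g,j)$ moves in $\{0,1\}$ with distance $T_{j-1}$.
\end{itemize}
This makes $O(q^5\log q)$ servers, so it suffices to prove a lower bound of $\Omega(q)$. For odd $g$, let $\varphi_{g,j}(c)$ be the distance from $c$ to the nearest multiple of $T_j$. For even $g$, let it be $T_j/2$ minus that distance.

\paragraph{The requests.}
There is a request for each tuple $(g,j,\bar c,f,o)$, where $0\le\bar c<T_J$ is a multiple of $T_{j-1}$, $f=(f_{j+1},\dots,f_J)$ is a vector of bits, and $o\in\{0,1\}$. It contains
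\begin{itemize}
\item for each clock bit with $2^b\ge T_{j-1}$, the value opposite to that bit of $\bar c$;
\item for each flag $(g,j')$ with $j'>j$, the value opposite to $f_{j'}$;
\item for runner $g$, the point whose coordinate $j'$ is $f_{j'}\varphi_{g,j'}(\bar c)$ for $j'>j$, is $o\cdot\varphi_{g,j}(\bar c)$ for $j'=j$, and is $0$ for $j'<j$.
\end{itemize}
Each such request arrives according to an independent Poisson process of rate $1/(qT_j)$. The resulting sequence is i.i.d.

A request \emph{matches} a configuration if the clock, rounded down to a multiple of $T_{j-1}$, equals $\bar c$, and the flags $(g,j')$ with $j'>j$ agree with $f$. A request that does not match is served for free. For each $(g,j)$, exactly two requests match, one for each value of $o$.

\paragraph{Online cost.}
Fix any configuration. Serving a matching request by a clock bit or a flag costs at least $T_j$. The runner points of the two matching requests for $(g,j)$ are at distance $\varphi_{g,j}(\bar c)\le T_j$. So their two costs add up to at least $\varphi_{g,j}(\bar c)$, whose average over $g$ is $T_j/4$. Hence every online algorithm pays at least $mJ/(4q)=mq/4$ per unit of time in expectation.

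\paragraph{Offline cost.}
The offline solution advances the clock by one at each integer time. This costs $qJ\log q=m$ per unit of time on average. It keeps coordinate $j$ of runner $g$ at $\varphi_{g,j}(c)$ times the value of flag $(g,j)$. This flag changes only when $\varphi_{g,j}(c)=0$, so each runner moves by at most $1$ per unit of time.

The zeros of $\varphi_{g,j}$ cut time into periods of length $T_j$. We choose the flags in the order $j=J,\dots,1$. Flag $(g,j)$ is $1$ during a period if and only if a matching request for $(g,j)$ with $o=1$ arrives in that period. Given the higher flags, the matching requests with $o=0$ and with $o=1$ form independent Poisson processes, each with mean $1/q$ per period. We serve them by round trips of the runner. The expected costs for $(g,j)$ per period are as follows.
\begin{itemize}
\item Changes of the flag cost at most $2T_{j-1}/q$.
\item A request whose $o$ equals the flag is within $T_{j-1}$ of the runner. These requests cost at most $4T_{j-1}/q$.
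\item Any other matching request has $o=0$ and shares its period with one that has $o=1$. There are at most $1/q^2$ of them in expectation, and each costs at most $2T_j$.
\end{itemize}
The sum is at most $8T_j/q^2$. Over all $j$, this is at most $8$ per runner and unit of time. So in the long run the offline solution pays at most $10m$ per unit of time, and the ratio is at least $q/40$.

\paragraph{Completing the requests.}
A request of the generalized problem must have a point in every space. Split each request into $2k$ copies of equal rate. Give each copy a private point, at a common very large distance from all other points, in every space where it has none. A server at a private point helps at most one copy, and if it is a clock bit or a flag we read it as $0$. So the online bound still applies to at least half of the copies of each request, and the ratio is at least $q/80$. The same device adds idle servers to reach any larger value of $k$. \qed

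\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Consider the sets $B$ of requested points with $w(B)\ge\tau$, in order of increasing diameter. Keep a set if it is disjoint from all sets kept before, and put one of its points into $E$. A request intersects at most $\ell$ kept sets, so $|E|\le\ell|w|/\tau$. If $w(B(p,r))\ge\tau$, the requested points of this ball form such a set, of diameter at most $2r$. It intersects a kept set of diameter at most $2r$, and so $d(p,E)\le3r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hedge}]
Let $c_t(e)\ge0$ be the expected cost of $e$ in step $t$, and let $\gamma=\varepsilon/\Delta$. Give $e$ the weight $\pi(e)\exp(-\gamma\sum_{s\le t}c_s(e))$ at time $t$. Let $W_t$ be the total weight and $q_t$ the normalized weights. In step $t$ we take the home of a strategy $e_t$ with law $q_t$. It is maximally coupled with $e_{t-1}$ and independent of the strategies' own random choices.

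Since $q_{t-1}\ge(W_t/W_{t-1})\,q_t$, the probability that $e_t\ne e_{t-1}$ is at most $1-W_t/W_{t-1}\le\ln(W_{t-1}/W_t)$. By Jensen's inequality,
\[
\gamma\,\E_{e\sim q_t}[c_t(e)]\le\ln\E_{e\sim q_t}\big[\exp(\gamma c_t(e))\big]=\ln(W_{t-1}/W_t).
\]
A switch adds at most $\Delta$ to the cost of a step. As $W_0=1$, the total cost up to time $t$ is at most
\[
\Big(\frac1\gamma+\Delta\Big)\ln\frac1{W_t}\le(1+\varepsilon)\Big(\cost(e)+\frac1\gamma\ln\frac1{\pi(e)}\Big).\qedhere
\]
\end{proof}

\end{document}
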